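# Resonant scalar scattering by wormholes: as many peaks as dips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how the resonances of the Simpson–Visser traversable wormholes affect the scattering of planar scalar waves. Numerical work on the lowest resonances found that the differential scattering cross section drops at large angles. We derive the change of the cross section at the high-frequency resonances, at every nonzero angle including the backward glory, in terms of null geodesics. It follows that suppression is not the general behavior. At a generic fixed angle, and in the backward direction, asymptotically half of the resonances raise the cross section and half lower it. Each resonance raises it on asymptotically half of any interval of angles. We also obtain the limiting distribution of the change and its variance. The results hold for all throat radii $2M<a<3M$ outside a set of Hausdorff dimension zero.

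## 1 Introduction

Gravitational wave detections [1] and horizon-scale images [2] have made it possible to ask whether a dark compact object has a horizon. Traversable wormholes [3] are a standard test case, since they can share the photon sphere of a black hole and yet respond differently to waves. A convenient family is given by the Simpson–Visser line element [4],

$$ds^2=-f\,dt^2+f^{-1}dr^2+\rho^2d\Omega^2,\qquad \rho=\sqrt{r^2+a^2},\qquad f=1-\frac{2M}{\rho}.\tag{1}$$

For $2M<a<3M$, the range considered here, the throat is a stable photon sphere lying between two unstable ones, and it supports long-lived modes.

These modes produce narrow lines in the absorption spectrum [5]. Such lines also occur for other horizonless objects [6,7], and for dirty and rotating wormholes [8,9]. In a mirror-symmetric wormhole, one partial wave is totally transmitted at the center of a line [10–12].

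Less is known about the scattered wave. Lima Junior, Benone and Crispino [13] computed the differential cross section of the geometry (1) numerically. For a few low-lying resonances they found it to be considerably smaller at large angles than at neighboring frequencies. Li and Jia [14] reported a similar decrease for black holes surrounded by matter.

The mechanism involved, interference between a resonance and a background, goes back to Fano [15], and its statistics have been studied in a random-matrix model [16]. Rigorous results describe the scattering matrix near a shape resonance [17,18] and the equidistribution of the phase shifts of radial potentials [19]. To our knowledge, none of these works determines how often a wormhole resonance suppresses the cross section, or by how much.

We answer both questions at high frequency. Equation (30) gives the effect of an individual resonance, Eqs. (32) and (33) give its statistics, and Sec. 5.3 shows that the suppression cannot persist over an interval of angles. The main difficulty is that the resonances become dense as the frequency grows, so that lines of different multipoles could overlap. We prove that they do not, except possibly for a set of values of $a$ of Hausdorff dimension zero.

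Section 2 collects the properties of null geodesics that we need. Section 3 treats the partial wave series, and Sec. 4 locates and separates the resonances. The results for the cross section are obtained in Sec. 5 and discussed in Sec. 6. We use geometrized units with $M=1$. The letters $C$ and $c$ denote positive constants, independent of the frequency and the mode numbers and locally uniform in $a$. We write $u\asymp v$ for $cv\le u\le Cv$.

## 2 Classical scattering

### 2.1 Geodesic scattering

Let $x=\int_0^r dr/f$. A null geodesic with impact parameter $b$ obeys

$$\left(\frac{dx}{dt}\right)^2=p\equiv1-b^2W,\qquad \frac{d\varphi}{dt}=bW,\qquad W=\frac f{\rho^2}.\tag{2}$$

The even function $W(x)$ has nondegenerate maxima $b_c^{-2}$ at the points $\pm x_c$ where $\rho=3$, and a local minimum $b_t^{-2}$ at the throat. Here

$$b_c=3\sqrt3,\qquad b_t=\frac{a^{3/2}}{\sqrt{a-2}}.$$

For $b>b_c$, let $x_2>x_c$ be the outer turning point, and let $u=1/\rho(x_2)$, so that $b^{-2}=u^2(1-2u)$. The deflection angle is

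$$\chi(b)=2\int_0^1\frac{ds}{\sqrt{(1-a^2u^2s^2)(1-s)E}}-\pi,\tag{3}$$

$$E=\tfrac13(1-s)(1+2s)+\tfrac23(1-3u)(1+s+s^2).$$

The integrand increases with $u$, so $\chi'(b)<0$. Near $u=1/3$ we have $E\asymp(1-s)+(1-3u)$, which gives $d\chi/du\asymp(1-3u)^{-1}$. In the same region $-db/du\asymp1-3u$. At large $b$, $\chi$ is analytic in $1/b$. Thus

$$-\chi'(b)\asymp\frac1{b-b_c}\quad(b\to b_c),\qquad \chi=\frac4b+O(b^{-2})\quad(b\to\infty).\tag{4}$$

We also need the radial action and the time delay,

$$I(b)=\pi b-2x_2+2\int_{x_2}^\infty(\sqrt p-1)\,dx,\qquad \tau(b)=I+b\chi.\tag{5}$$

They satisfy $I'=-\chi$ and $\tau'=b\chi'$.

### 2.2 Trapped geodesics

For $b_c<b<b_t$ there are also geodesics that oscillate through the throat between turning points $\pm x_1$. The action, duration and swept angle of one crossing are

$$K=\frac1b\int_{-x_1}^{x_1}\!\sqrt p\,dx,\qquad T=\int_{-x_1}^{x_1}\frac{dx}{\sqrt p},\qquad \Phi=\int_{-x_1}^{x_1}\frac{bW\,dx}{\sqrt p}.\tag{6}$$

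With subscripts denoting partial derivatives, $T=-b^2K_b$, $\Phi=-(bK)_b$ and $T_b=b\Phi_b$.

Let $\langle\cdot\rangle_b$ be the time average over this orbit, with weight $dx/(T\sqrt p)$. It extends continuously to $b=b_c$ as the average over the points $\pm x_c$, and to $b\ge b_t$ as evaluation at $x=0$. Define

$$g(b)=\tfrac12b^2\langle W_a\rangle_b,\tag{7}$$

where $W_a$ is taken at fixed $x$. This function will give the rate at which a resonance moves when $a$ is varied. On $(b_c,b_t)$ we have $g=K_a/(bK_b)$, and therefore

$$g_b=-\frac{K_b\Phi_a-K_a\Phi_b}{(bK_b)^2}.\tag{8}$$

To see that this Jacobian does not vanish, put $y=a/\rho$ and $v(y)=y^2(1-2y/a)=a^2W$. Let $z\in(a/3,1)$ be the value of $y$ at $x_1$, so that $v(z)=a^2/b^2$. Then

$$v(z)-v(y)=(y-z)D,\qquad D=\frac2a(y^2+yz+z^2)-y-z,$$

$$K=2\int_z^1\frac{\sqrt{(y-z)D}}{v(y)\sqrt{1-y^2}}\,dy,\qquad \Phi=4\int_0^{\pi/2}\frac{ds}{\sqrt{(1+y)D}}\bigg|_{y=1-(1-z)\sin^2s}.\tag{9}$$

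For $y,z>a/3$, the function $D$ is positive, increases with $y$ and $z$, and decreases with $a$. The function $v$ decreases with its argument and increases with $a$. In the variables $(z,a)$ we therefore have $K_z<0$, $K_a<0$, $\Phi_z<0$ and $\Phi_a>0$. Hence $K_z\Phi_a-K_a\Phi_z<0$, and (8) has no zero. Since $g(b_c)=0$ and $W_a(0)>0$, we conclude that

$$g\text{ is continuous and strictly increasing on }[b_c,\infty),\qquad g_b>0\text{ on }(b_c,b_t).\tag{10}$$

Equation (9) also continues $\Phi$ analytically to all $b>b_c$. As $b\to\infty$, $z$ tends to $a/2$ and is analytic in $b^{-2}$, so $\Phi_b=O(b^{-3})$. Comparison with (4) shows that

$$\chi_b\text{ and }\Phi_b\text{ are linearly independent on every subinterval of }(b_c,b_t).\tag{11}$$

### 2.3 Semiclassical and glory scattering

Rays reach the angle $\theta\in(0,\pi]$ with deflections $\chi_0,\chi_1,\chi_2,\ldots=\theta,\,2\pi-\theta,\,2\pi+\theta,\ldots$ Let $b_k$ be their impact parameters and $\tau_k=\tau(b_k)$. For $\theta<\pi$, the classical differential cross section and the Ford–Wheeler amplitude [20] are

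$$\sigma_{\rm cl}=\sum_{k\ge0}\frac{b_k}{\sin\theta\,|\chi'(b_k)|},\qquad F_{\rm sc}=\sum_{k\ge0}(-i)^{k+1}\sqrt{\frac{b_k}{\sin\theta\,|\chi'(b_k)|}}\;e^{i\omega\tau_k}.\tag{12}$$

In the backward direction we set instead

$$F_{\rm sc}=-e^{i\pi/4}\sqrt{2\pi\omega}\,\sum_{m\ge0}\frac{(-1)^m\,b_{2m}}{\sqrt{|\chi'(b_{2m})|}}\;e^{i\omega\tau_{2m}}.\tag{13}$$

Its first term gives the usual glory intensity [21]. By (4), the coefficients of both series decay exponentially. Since $d\tau/d\chi=b$, the delays in each series are distinct and grow at most linearly. For now, (12) and (13) are definitions. Their relation to the exact amplitude is established next.

## 3 The partial waves approach

### 3.1 Even and odd solutions

For a massless scalar mode $\rho^{-1}\phi(x)Y_{lm}e^{-i\omega t}$, the radial equation is [5,13]

$$\phi''+Q\phi=0,\qquad Q=\omega^2-V,\qquad V=W\left[l(l+1)+\frac{2r^2}{\rho^3}+\frac{a^2f}{\rho^2}\right].\tag{14}$$

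The last two terms in the bracket add up to a number between 0 and 1. We write

$$\lambda=l+\tfrac12,\qquad b=\lambda/\omega,\qquad Q=\omega^2p-U,$$

where $U=O(W)$ does not depend on $l$ or $\omega$.

Let $\phi^\pm$ be the real even and odd solutions with positive initial data at the throat, normalized so that $\phi^\pm\sim\sin(\omega x+\eta^\pm)$ as $x\to+\infty$. Combining them so that no wave enters from the other side gives the reflection amplitude

$$R_l=-\tfrac12\left(e^{2i\eta^+}+e^{2i\eta^-}\right).\tag{15}$$

For $\theta>0$, the differential scattering cross section, which we denote simply by $\sigma$, is

$$\sigma=|F|^2,\qquad F(\omega,\theta)=\frac1{i\omega}\sum_{l\ge0}\lambda S_lP_l(\cos\theta),\qquad S_l=(-1)^{l+1}R_l.\tag{16}$$

The series is summed in the Abel sense, in which the incident wave contributes nothing at $\theta>0$.

We will use a bound outside the barrier, valid for bounded $b$. Let $x_*$ be the largest root of $l(l+1)W=\omega^2$, with $x_*=0$ if there is none. On $x\ge x_*$, the function $q^2=\omega^2-[l(l+1)-1]W$ is bounded below by a positive constant. By (14), $\mathcal E=\phi'^2+q^2\phi^2$ satisfies

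$$|(\ln\mathcal E)'|\le 2W/q+|(\ln q^2)'|.$$

The integral of the right side is $O(\ln\omega)$, and $\mathcal E(\infty)=\omega^2$. Hence

$$|\phi^\pm(x)|\le\omega^C\qquad(x\ge x_*).\tag{17}$$

### 3.2 Phase shifts

We use Olver's error bounds [22, Ch. 11, Theorem 3.1]. Consider $\phi''+(\Lambda^2p-U)\phi=0$ on an interval where $p$ has a single simple zero and is positive to its right. Let $\zeta$ be the smooth increasing solution of $\zeta\zeta'^2=p$, and put

$$\mathcal V=\int\frac{|U+\frac12\{\zeta,x\}|}{\sqrt{|p|}}\,dx,\qquad \tfrac12\{\zeta,x\}=\frac{p''}{4p}-\frac{5p'^2}{16p^2}+\frac{5p}{16\zeta^3}.\tag{18}$$

If $\mathcal V\le\Lambda$, there are solutions $\phi_A$ and $\phi_B$ equal to $\sqrt\pi\,\Lambda^{1/6}\zeta'^{-1/2}$ times ${\rm Ai}(-\Lambda^{2/3}\zeta)$ and ${\rm Bi}(-\Lambda^{2/3}\zeta)$, respectively. The errors in these solutions and their derivatives are $O(\mathcal V/\Lambda)$ relative to the corresponding envelopes. If $p>0$ throughout, the same bound holds for $p^{-1/4}\exp(\pm i\Lambda\int\sqrt p\,dx)$, with the last term of (18) omitted [22, Ch. 6, Theorem 2.2].

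Fix a large constant $B$, and first take $b\le2B$. Put $\mu=|b-b_c|$ and $j=\lambda-\omega b_c$. We apply these bounds with $\Lambda=\omega$, on the whole line if $b<b_c$ and on $[x_c,\infty)$ if $b>b_c$.

Under the rescaling $x-x_c=\sqrt\mu\,s$, the function $p/\mu$ tends smoothly to a multiple of $s^2\pm s_0^2$ as $\mu\to0$. The region of bounded $s$ therefore contributes $O(1/\mu)$ to $\mathcal V$. Farther from the maximum the integrand is $O(|x-x_c|^{-3})$, and at infinity it is $O(x^{-2})$. Thus $\mathcal V/\omega=O(1/|j|)$. In particular,

$$S_l=O(1/|j|)\qquad(j\le-\omega^{1/4}).\tag{19}$$

Call a solution $\phi^\pm$ *quiet* if $|\phi^\pm(x_c)|\le\exp(\omega^{1/5})$. For $j\ge\omega^{1/4}$, write it as $\alpha\phi_A+\beta\phi_B$, where $\alpha^2+\beta^2=1+O(1/j)$. The barrier integral $\omega\int_{x_c}^{x_2}\sqrt{|p|}\,dx$ is at least $cj$. Evaluation at $x_c$ then gives $\beta=O(e^{-cj})$ for a quiet solution, so

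$$\eta^\pm=\tfrac12\left[\omega I(b)-\pi\lambda\right]+\tfrac\pi4+\arg\alpha+O(1/j)\pmod{2\pi}.\tag{20}$$

If both parities are quiet, (15) yields

$$S_l=e^{i\omega I(b)}+O(1/j)\qquad(j\ge\omega^{1/4},\ b\le2B).\tag{21}$$

For $b\ge B$ we need a smaller error, which we obtain by iterating the comparison equation, in the manner of Cherry [23]. Let $G=dx/d\rho$, $s=\rho/b$ and $\phi=G^{1/2}\tilde\phi$. Then

$$\tilde\phi_{ss}+(\lambda^2P-\tilde U)\tilde\phi=0,\qquad P=G^2(1-f/s^2).$$

For large $B$, both $P$ and $s^2\tilde U$ are analytic in $(1/s,1/b)$ on $s\ge1/2$, $b\ge B$, including at infinity. The function $P$ has a single zero there, near $s=1$, and tends to 1 as $s\to\infty$.

Let $\zeta_0$ be the Airy variable of $P$, and let $\zeta_\kappa$ be that of

$$P_\kappa=P-\kappa\left(\tilde U+\tfrac12\{\zeta_0,s\}\right).$$

By (18), the correction is $O(\kappa s^{-2})$, with the corresponding bounds on its derivatives, and $\{\zeta_\kappa,s\}-\{\zeta_0,s\}=O(\kappa s^{-2})$. For $\kappa=\lambda^{-2}$ the equation reads

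$$\tilde\phi_{ss}+\left(\lambda^2P_\kappa+\tfrac12\{\zeta_0,s\}\right)\tilde\phi=0.$$

Olver's theorem now applies with $\mathcal V=O(\lambda^{-2})$.

Moreover, $Q<0$ from the throat to $s=1/2$, so both parity solutions are increasing at that point, whereas $\phi_B$ decreases at a rate of order $\lambda$. This forces $\beta=O(e^{-c\lambda})$. At every large frequency we thus have

$$S_l=\exp\left[i\omega I(b)+i\lambda^{-1}I_1(1/b,\lambda^{-2})\right]+O(\lambda^{-3})\qquad(b\ge B).\tag{22}$$

Here $\kappa I_1(1/b,\kappa)$ is twice the convergent difference between the action integrals of $P_\kappa$ and $P$. The function $I_1$ is smooth up to $1/b=\kappa=0$.

### 3.3 The background amplitude

Fix $\theta\in(0,\pi]$ and take $B$ so large that $\chi(B)<\theta/2$. A smooth partition of unity in $b$ splits (16) into a head, supported in $b\le2B$, and a tail, supported in $b\ge B$.

The remainder in (22) contributes $O(\omega^{-2})$ to the tail. For the explicit term we use the Mehler–Dirichlet formula

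$$P_l(\cos\theta)=\frac{\sqrt2}{\pi}\int_\theta^\pi\frac{\sin\lambda\vartheta\;d\vartheta}{\sqrt{\cos\theta-\cos\vartheta}},$$

or $P_l(-1)=\sin\lambda\pi$. The resulting phases have $\lambda$-derivative $-\chi(b)\pm\vartheta+O(\lambda^{-2})$, which stays away from $2\pi\mathbb Z$. Their $k$th derivatives are $O(\lambda^{1-k})$. Each summation by parts therefore gains a factor $1/\lambda$, uniformly in the Abel parameter. Hence

$$F_{\rm tail}=O(\omega^{-2}).\tag{23}$$

Suppose now that all solutions with $b_c<b\le2B$ are quiet. Put $\varpi=\omega^{-1/2}$ if $\theta<\pi$ and $\varpi=1$ if $\theta=\pi$, so that every term of the head is $O(\varpi)$.

The terms with $|j|<\omega^{1/4}$ contribute $O(\omega^{1/4}\varpi)$, and the errors in (19) and (21) contribute $O(\varpi\ln\omega)$. For $\theta<\pi$ we insert in the remaining terms

$$P_l(\cos\theta)=\sqrt{\frac2{\pi\lambda\sin\theta}}\,\cos\left(\lambda\theta-\frac\pi4\right)+O(\lambda^{-3/2}),\tag{24}$$

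at a cost $O(\varpi)$. For $\theta=\pi$ we use $P_l(-1)=-ie^{i\pi\lambda}$. We are left with sums whose phases are $\omega I(\lambda/\omega)\pm\lambda\theta$.

By (4), the second derivative of these phases is $\asymp1/J$ on a block $J\le j\le2J$. Van der Corput's test bounds an exponential sum of length $J$ with second derivative $\asymp h$ by $C(Jh^{1/2}+h^{-1/2})$ [24, Theorem 2.2]. Each block thus contributes $O(\sqrt J\,\varpi)$. A smoothly cut off range $b<b_c+\epsilon$ contributes $O(\sqrt{\epsilon\omega}\,\varpi)$.

On the complementary range we apply Poisson summation and stationary phase. The stationary points are the $b_k$, they are nondegenerate because $\chi'<0$, and they give the terms of (12) or (13). The terms lost in the cutoff total $O(\sqrt{\epsilon\omega}\,\varpi)$. Letting $\omega\to\infty$ and then $\epsilon\to0$, we obtain, at such quiet frequencies,

$$F=F_{\rm sc}+o(\sqrt\omega\,\varpi).\tag{25}$$

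## 4 Resonances

### 4.1 Resonant frequencies

A resonant frequency $\omega_{\rm res}$ is a real zero of $R_l$, at which the $l$th wave is totally transmitted. We consider those for which $b=\lambda/\omega$ lies in an arbitrary compact interval $\mathcal B\subset(b_c,b_t)$.

Let $\omega_{ln}^2$, $n=0,1,\ldots$, be the Dirichlet eigenvalues of $-d^2/dx^2+V$ on $[-x_c,x_c]$. The $n$th eigenfunction has parity $(-1)^n$. Olver's theorem, applied at $x_1$, gives the Bohr–Sommerfeld rule

$$\lambda K(\lambda/\omega_{ln})=\pi\left(n+\tfrac12\right)+O(1/\lambda).\tag{26}$$

At fixed $l$, consecutive levels are separated by $\pi/T+o(1)$.

Let $\phi$ be a parity solution, and suppose that $\phi\phi'\le0$ at $x_c$. Since $(\phi^2)''\ge c\lambda^2\phi^2$ near $x_c$, the solution grows exponentially towards the throat, and $|\phi(x_c)|\le e^{-c\lambda}\|\phi\|_{L^2(0,x_c)}$. Subtracting $\phi(x_c)$, or $\phi(x_c)x/x_c$ in the odd case, gives a Dirichlet trial function with exponentially small residual. By the spectral theorem, $\omega$ is then within $e^{-c\lambda}$ of a level of the same parity.

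Outside these exponentially short intervals we therefore have $\phi\phi'>0$ at $x_c$. Then $|\phi|$ increases on $[x_c,x_*]$, and $\phi$ is quiet by (17). Away from the levels of both parities, (21) holds and $R_l\ne0$.

For such a solution, the coefficient $\alpha$ in (20) has the sign of $\phi(x_*)$, because $x_*=x_2+O(\lambda^{-2})$ and ${\rm Ai}(0)>0$. This is also the sign of $\phi(x_c)$, which by Sturm's theory changes when $\omega$ crosses a level of that parity. Across a level, $\eta^+-\eta^-$ thus changes by an odd multiple of $\pi$, up to $o(1)$, starting near a multiple of $\pi$. By (15), $R_l$ vanishes on the way.

Resonances therefore correspond to levels, with

$$|\omega_{\rm res}-\omega_{ln}|\le e^{-c\lambda}.$$

We count one resonance per level. Should the interval contain several zeros, $\omega_{\rm res}$ may be any of them.

As in Ref. [13], we compare each resonance with one frequency on either side. We choose

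$$\omega_\pm=\omega_{\rm res}\pm\delta,\qquad \delta=\lambda^{-\ln\lambda}.$$

This offset is much larger than the width of the line and smaller than any power of $1/\lambda$.

### 4.2 Dependence on the throat radius

To separate the lines we need to know how the phases respond to a change of $a$. For bounded $b$, write a parity solution as $\phi=A\sin\Theta$, $\phi'=\omega A\cos\Theta$. Then

$$\Theta'=\omega-\frac V\omega\sin^2\Theta,\qquad(\ln A)'=\frac V\omega\sin\Theta\cos\Theta.$$

From now on $\Theta$ is evaluated at a fixed point $X\asymp\omega^4$. There $\Theta=O(\omega^5)$, $\eta^\pm=\Theta-\omega X+O(\omega^{-3})$ and $A=1+O(\omega^{-3})$. We rescale $\phi$ so that $A(X)=1$, and set $N=\int_0^X\phi^2dx$.

Let a dot denote differentiation along a path in the $(\omega,a)$ plane. The identity $(\phi'\dot\phi-\phi\dot\phi')'=\dot Q\phi^2$ gives

$$\dot\Theta=\frac1\omega\int_0^X\dot Q\,\phi^2dx+\frac{\dot\omega}{2\omega}\sin2\Theta.\tag{27}$$

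In particular, $\partial_\omega\Theta=2N+O(1/\omega)$. The derivatives $W_a$ and $U_a$ are bounded on the whole line, since $\partial_ar$ at fixed $x$ is bounded.

Suppose that $N\ge\omega^{C_1}$, with $C_1$ sufficiently large. By (17), there is then a barrier, so $b>b_c$, and the region $x\ge x_*$ carries a fraction $O(\omega^{-2})$ of $N$.

The same is true of the region $x\ge x_1+\epsilon$ for any fixed $\epsilon>0$, where $x_1=0$ if $b\ge b_t$. Indeed, if $x_1+\epsilon<x_*$, then $(\phi^2)''\ge c\omega^2\phi^2$ around $x_1+\epsilon/2$, so $\phi^2\le e^{-c\omega}N$ at that point. Between that point and $x_*$, the function $\phi^2$ is convex, and hence bounded by its endpoint values.

For any smooth compactly supported $w$, Eq. (14) implies the hypervirial identity (cf. [25])

$$\int(2pw'+p'w)\,\phi^2dx=\omega^{-2}\int\left(2Uw'+U'w-\tfrac12w'''\right)\phi^2dx.$$

It follows by integrating the derivative of $w(\phi'^2+Q\phi^2)-w'\phi\phi'+\frac12w''\phi^2$.

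For $b$ in a compact subset of $(b_c,b_t)$, take

$$w=\frac1{2\sqrt p}\int_{-x_1}^x\frac{W_a-\langle W_a\rangle_b}{\sqrt p}\,dx.$$

The integral vanishes at both turning points, so $w$ continues analytically across them. It solves $2pw'+p'w=W_a-\langle W_a\rangle_b$. Cutting it off inside the barriers, we find

$$\frac{b^2}{2N}\int_0^XW_a\phi^2dx=g(b)+O(\omega^{-2}).\tag{28}$$

For all other bounded $b>b_c$, Eq. (28) holds with a uniform error $o(1)$. To see this, take a sequence along which $a$, $b$ and the probability measures $\phi^2dx/2N$ on $[-X,X]$ converge. The limit measure is even and supported in $[-x_1,x_1]$. If the limiting $b$ is at least $b_t$, the measure is concentrated at the throat. If it is $b_c$, the hypervirial identity makes the density on $(-x_c,x_c)$ a multiple of $p^{-1/2}$. This function is not integrable, so the multiple is zero and the measure is concentrated at $\pm x_c$. In both cases the limit is $\langle\cdot\rangle_b$.

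The argument for (28) also applies to the Dirichlet eigenfunctions. The Hellmann–Feynman formula, in which the moving endpoints contribute an exponentially small term, then gives

$$\frac{d\ln\omega_{ln}}{da}=g(b)+O(\lambda^{-2}).\tag{29}$$

### 4.3 Isolation of the resonances

Choose closed intervals with rational endpoints, $\mathcal A\subset(2,3)$ for $a$ and another for $(n+\frac12)/\lambda$, such that (26) keeps $b$ away from $b_c$ and $b_t$ for all $a\in\mathcal A$. Countably many such choices cover all cases.

Fix also an integer $L$. For a level $(l,n)$, consider a parity solution of another multipole $l'\ne l$, with $\lambda'\le L\lambda$ and $X=\lambda^4$. Follow it along the curve $\omega=\omega_{ln}(a)+s$, where $|s|\le3\delta$, and put $b'=\lambda'/\omega$.

Wherever $N\ge\omega^{C_1}$, Eqs. (27)–(29) give

$$\frac{d\Theta}{da}=2\omega N\,[\,g(b)-g(b')+e\,]+O(1).$$

If $b'$ is close to $b$, then $e=O(\lambda^{-2})$, while (10) gives $|g(b)-g(b')|\ge c|l-l'|/\lambda$. Otherwise $e=o(1)$ and $|g(b)-g(b')|\ge c$. In both cases the bracket has the sign of $l-l'$ and modulus at least $c/\lambda$.

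Wherever $N<\omega^{C_1}$, Eq. (27) bounds $d\Theta/da$ by a power of $\lambda$. Throughout $\mathcal A$ we thus have

$${\rm sgn}(l-l')\,\frac{d\Theta}{da}\ge cN-\lambda^C.$$

Since $\Theta=O(\lambda^5)$, integration yields $\int_{\mathcal A}N\,da\le\lambda^C$. Averaging over a parameter in this way is the idea behind Wegner's estimate for disordered systems [26].

Let $\mathcal D(a,d)$ be the increment of $\Theta$ between the frequencies $\omega_{ln}(a)-d$ and $\omega_{ln}(a)+d$. It equals $2\int N\,d\omega+O(d)$. Integrating the last estimate over $s$, we obtain

$$\int_{\mathcal A}|\mathcal D(a,3\delta)|\,da\le\lambda^C\delta.$$

Call $a$ *bad* if $\mathcal D(a,2\delta)>\lambda^{-4}$. Suppose that $a$ is bad and $|\tilde a-a|\le\delta/\lambda^2$. Along the segment from $(\omega_{ln}(a)+2\delta,a)$ to $(\omega_{ln}(\tilde a)+3\delta,\tilde a)$, the change of $\omega$ dominates that of $V$, so $\dot Q>0$ for all $x$. Along the corresponding segment below the level, $\dot Q<0$. By (27),

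$$\mathcal D(\tilde a,3\delta)\ge\mathcal D(a,2\delta)-O(\delta)\ge\tfrac12\lambda^{-4}.$$

The integral bound therefore allows at most $\lambda^C$ bad points with mutual distances greater than $\delta/\lambda^2$. Hence the bad set is covered by $\lambda^C$ intervals of length $\delta$. This remains true after taking the union over $n$, $l'$ and both parities.

The series $\sum_l\lambda^C\delta^\gamma$ converges for every $\gamma>0$. The values of $a$ that are bad for infinitely many $l$ thus form a set of Hausdorff dimension zero. Let $\mathcal X$ be the union of these sets over $L$ and over the rational intervals. It also has Hausdorff dimension zero, and it depends on neither $\theta$ nor $\mathcal B$.

For $a\notin\mathcal X$ and all sufficiently large $l$, every other multipole in the head of the series satisfies $\int N\,d\omega=O(\lambda^{-4})$ over the window $|\omega-\omega_{ln}|\le2\delta$. This has two consequences.

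1. Each $S_{l'}$ with $l'\neq l$ in the head varies by $O(\lambda^{-3})$ across the window.
2. At some $\omega_*\in[\omega_{ln}+\delta,\omega_{ln}+2\delta]$, all these solutions have $N\le1/\delta$. Since (14) implies $|\phi(x_c)|\le C\lambda\sqrt N$, they are all quiet there. By Sec. 4.1 the $l$th wave is quiet too, so (25) holds at $\omega_*$.

## 5 Wormhole results

Throughout this section, $a\in(2,3)\setminus\mathcal X$, and the resonances have $b$ in a fixed compact interval $\mathcal B\subset(b_c,b_t)$.

### 5.1 The effect of one resonance

Put $\psi=\omega I(b)$, evaluated at the resonance. The element $S_l$ vanishes at $\omega_{\rm res}$ and equals $e^{i\psi}+O(1/\lambda)$ at $\omega_\pm$ and $\omega_*$. By consequence 1 and Eq. (23), the rest of the series changes by $O(\lambda^{-2})$ across the window. Therefore

$$F(\omega_{\rm res})-F(\omega_\pm)=ib\,e^{i\psi}P_l(\cos\theta)\,[1+O(\lambda^{-1})]+O(\lambda^{-2}).$$

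The same estimates carry (25) from $\omega_*$ to $\omega_\pm$. Taking squared moduli, we obtain our main formula. For every $\theta\in(0,\pi]$ and either choice of $\omega_\pm$,

$$\boxed{\;\Delta\sigma\equiv\sigma(\omega_{\rm res},\theta)-\sigma(\omega_\pm,\theta)=-2b\,P_l(\cos\theta)\,{\rm Im}\!\left(\overline{F_{\rm sc}}\,e^{i\psi}\right)+o(\omega^{\nu}),\;}\tag{30}$$

where $\nu=-1/2$ for $\theta<\pi$ and $\nu=1/2$ for $\theta=\pi$. The error is uniform over the resonances considered. The normalized change $Z=\omega^{-\nu}\Delta\sigma$ is bounded. A resonance is a dip if $Z<0$ and a peak if $Z>0$.

### 5.2 All resonances at a fixed angle

By (26), $\omega_{\rm res}=H(\lambda,n+\frac12)+O(1/\lambda)$, where $H$ is analytic and homogeneous of degree one, and $\partial_nH=\pi/T$. The area element is $d\lambda\,dn=(\omega T/\pi)\,d\omega\,db$. The number of resonances below $\omega_{\max}$ is thus asymptotic to

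$$\frac{\omega_{\max}^2}{2\pi}\int_{\mathcal B}T\,db,$$

and their impact parameters have limiting density proportional to $T$. We write $[h]=\int_{\mathcal B}hT\,db\big/\int_{\mathcal B}T\,db$.

Consider the mean over these resonances of

$$h(b)\,e^{i(m\psi+t\omega+s\lambda)},\tag{31}$$

with $h$ continuous, $m$ an integer, and $t,s$ real. Replacing $\omega$ by $H$ changes the phase by $O(1/\lambda)$. At fixed $l$, its derivative with respect to $n$ is then

$$\pi\,\frac{m\tau(b)+t}{T(b)}.$$

If this were a constant $\pi\gamma$, differentiation would give $m\chi_b=\gamma\Phi_b$. By (11), this requires $m=\gamma=0$, and hence $t=0$.

For $(m,t)\ne(0,0)$, the derivative is therefore analytic and nonconstant, and it lies in $2\pi\mathbb Z$ at only finitely many points of $\mathcal B$. Discard small neighborhoods of those points, and divide the remaining values of $n$ into blocks of fixed length $L'$. On each block the phase is linear up to $O(L'^2/\lambda)$, so the mean over the block is $O(1/L')+o(1)$. Letting $\omega_{\max}\to\infty$, then $L'\to\infty$, and finally shrinking the neighborhoods, we find that the mean of (31) tends to zero.

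For $m=t=0$, summation first over $n$ shows that the mean tends to $[h]$ times the mean of $e^{is\lambda}$ over $l$.

The series (12) and (13) converge absolutely, so these limits determine all joint moments of the bounded variables in (30). The following four quantities become independent:

- $b$, with density proportional to $T$;
- $\psi$, uniform modulo $2\pi$;
- $\lambda\theta$ modulo $2\pi$, distributed as for uniformly sampled $l$;
- $F_{\rm sc}$ (divided by $\sqrt\omega$ if $\theta=\pi$), distributed as for uniformly sampled $\omega$.

Hence $Z$ has a limiting distribution, obtained by inserting these variables in (30). It is symmetric about zero, since $\psi\to\psi+\pi$ reverses the sign of $Z$.

It remains to exclude an atom at zero. The series in (12) or (13) is bounded and analytic in a strip around the real $\omega$ axis. Its translates form a normal family. Every limit of translates is a series with the same distinct delays and the same moduli of the coefficients, so it is not identically zero and has isolated zeros. By compactness, the fraction of any unit interval on which the series has modulus below $\epsilon$ tends to zero with $\epsilon$, uniformly in the interval.

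The factor $\cos(\lambda\theta-\pi/4)$ in (24) has a continuous distribution if $\theta/\pi$ is irrational. Otherwise it is periodic in $l$, and it can vanish only if $2\theta/\pi$ is a ratio of odd integers. For all other angles, including $\theta=\pi$, we conclude that

$$\boxed{\;\lim_{\omega_{\max}\to\infty}\frac{\#\{\text{peaks below }\omega_{\max}\}}{\#\{\text{resonances below }\omega_{\max}\}}=\frac12,\;}\tag{32}$$

and likewise for the dips. At the excluded angles the distribution is still symmetric, but some multipoles are invisible at leading order, as are the odd ones at $\theta=\pi/2$.

The variance follows from the same independence. Because the delays are distinct, the frequency average of $|F_{\rm sc}|^2$ contains no cross terms. The mean square of $Z$ tends to

$$\frac{2\,[b]\,\sigma_{\rm cl}(\theta)}{\pi\sin\theta}\quad(0<\theta<\pi),\qquad 4\pi\,[b^2]\sum_{m\ge0}\frac{b_{2m}^2}{|\chi'(b_{2m})|}\quad(\theta=\pi).\tag{33}$$

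Relative to the mean background, the root-mean-square change is therefore of order $\omega^{-1/2}$ at every angle. At small angles $\sigma_{\rm cl}\simeq16/\theta^4$, and the coefficient of $\omega^{-1/2}$ vanishes like $\theta^{3/2}$. This is consistent with the observation of Ref. [13] that resonances are most visible at large angles.

### 5.3 One resonance at all angles

Now take any sequence of resonances with $\omega\to\infty$, and let $\theta$ be uniformly distributed in a compact interval of $(0,\pi)$. After passing to a subsequence, $b$ converges. By (12), (24) and (30), $Z$ depends on $\theta$ through smooth coefficients and the rapid phases $\lambda\theta$ and $\omega\tau_k(\theta)-\psi$.

The $\theta$-derivative of a finite integer combination of these phases is

$$\omega\Big[mb+\sum_k(-1)^km_k\,b_k(\theta)\Big].$$

The bracket is analytic in $\theta$, and it vanishes identically only for the trivial combination. To see this, note that $b_k(\theta)$ is the inverse deflection function evaluated at $\chi_k(\theta)$, and diverges when $\chi_k(\theta)\to0$. If some $m_k\ne0$, continue the sum in real $\theta$ to a finite endpoint of its maximal interval of definition. Exactly one term diverges there, so the sum is not constant. If all $m_k$ vanish, the bracket is $mb$.

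Integration by parts away from the finitely many zeros of the limiting bracket shows that the rapid phases become uniform modulo $2\pi$, independent of each other and of $\theta$. The error term in $Z$ tends to zero at each angle, and hence in measure.

The limiting distribution of $Z$ is symmetric, since shifting the phase $\lambda\theta$ by $\pi$ reverses its sign. It has no atom at zero, since at fixed $\theta$ it is the cosine of a uniform phase times a sum of independent sinusoids with nonzero amplitudes.

Thus, **in any fixed interval of scattering angles, the fraction of angles at which a resonance raises the cross section tends to $1/2$ as its frequency grows.** In particular, only finitely many of the resonances considered lower the cross section throughout a given range of large angles.

## 6 Final remarks

We have determined the effect of the high-frequency resonances of the Simpson–Visser wormholes on the scalar differential scattering cross section. A resonance removes one partial wave from the reflected field. The cross section rises or falls according to whether that wave was interfering destructively or constructively with the rays deflected outside the photon sphere.

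The relative phase is equidistributed. As a result, peaks and dips are equally frequent, both among the resonances seen at one generic angle and among the angles seen at one resonance. Their typical size is fixed by null geodesics through (33).

The results are asymptotic. They do not contradict the dips computed in Ref. [13] for low-lying resonances, but they show that this behavior does not extend to the spectrum as a whole. The restriction to a compact interval $\mathcal B$ is mild: $\int_{b_c}^{b_t}T\,db$ is finite, so $\mathcal B$ can contain any fraction less than one of the levels (26). The exceptional set of throat radii enters only through the isolation of the lines in Sec. 4.3. We do not know whether it is empty, and the argument does not decide whether a prescribed value of $a$ belongs to it.
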